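\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ba}{\mathscr B_\alpha}
\newcommand{\La}{\mathscr L_\alpha}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The Baouendi heat equation]{Failure of strong unique continuation for the Baouendi heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the strong unique continuation property of the Baouendi operator does not pass to its heat equation. In all dimensions, and for every order of degeneracy, we construct a real, smooth, compactly supported potential and a bounded solution which at every time has a zero of infinite order at the origin, yet at no time vanishes on an open set. The failure persists for variable coefficients. The solution decays like $\exp(-c\rho^{-\sigma})$ in the intrinsic gauge, and this rate is optimal up to the value of $\sigma$. By contrast, in the range of parameters of a recent elliptic theorem of Banerjee and Garofalo, we prove strong unique continuation for finite energy solutions when the potential is independent of time.
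\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper concerns the zeros of solutions of the degenerate parabolic equation
\begin{equation}\label{main}
\p_s u=\Ba u+V(x,s)\,u,\qquad \Ba=\Delta_z+|z|^{2\alpha}\Delta_t .
\end{equation}
Here $\alpha>0$, $m,k\ge1$, $N=m+k$, and $x=(z,t)\in\R^m\times\R^k$ is the space variable. Time is denoted by $s$. The operator $\Ba$, which goes back to Baouendi \cite{Ba}, degenerates on $M=\{0\}\times\R^k$. Off $M$ the classical theory applies, and translations along $M$ preserve $\Ba$, so the question is what happens at the origin. We write $\rho$ for the gauge, $B_r=\{\rho<r\}$, and $\psi=|z|^{2\alpha}/\rho^{2\alpha}$, see Section \ref{S:pre}.

Two lines of work lead to the problem of the strong unique continuation property (SUCP) for \eqref{main}.

\begin{itemize}
\item For the elliptic equation $\Ba u=Vu$, Garofalo \cite{G} proved the SUCP for all $m,k,\alpha$ when $|V|\le C\psi\rho^{\delta-2}$ with $\delta>0$. Variable coefficients were treated in \cite{GV}. The factor $\psi$ was removed, in various ranges of the parameters, by Garofalo and Shen \cite{GS}, by De Bie and Lian \cite{DL}, and, for $m\ge3$ and $\alpha\le1$, by Banerjee and Garofalo \cite{BG}.
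\item For uniformly parabolic equations, if $u(\cdot,s_0)$ has a zero of infinite order, then $u(\cdot,s_0)\equiv0$. For time-independent coefficients this space-like SUCP is due to Landis and Oleinik \cite{LO} and Lin \cite{Li}. The time-dependent theory was developed by Poon, Escauriaza, Fern\'andez, Alessandrini and Vessella \cite{Po,EF,AV,EFV}. Zeros of infinite order along a time-like segment were studied in \cite{Ve,BGM2}.
\end{itemize}

The frequency function and the Carleman estimates of the Laplacian have counterparts both for $\Ba$ and for the heat operator. One would therefore expect the SUCP for \eqref{main}, at least if $V$ is smooth and vanishes on $M$. Our main result is that this is false, whatever the values of $m$, $k$ and $\alpha$.

\begin{thrm}\label{T:main}
Let $m,k\ge1$ and $\alpha>0$. There exist $\sigma,c,C>0$, a real potential $V\in C_0^\infty(\R^{N+1})$, and a real, bounded, finite energy solution $u$ of \eqref{main} in $\R^N\times(0,1)$, such that
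\begin{equation}\label{flat}
|u(x,s)|\le C\exp\big(-c\,\rho(x)^{-\sigma}\big)\qquad\text{for all }x\neq0\text{ and all }s,
\end{equation}
while for no $s\in[0,1]$ does $u(\cdot,s)$ vanish on a nonempty open set. The potential vanishes to infinite order on $M\times\R$, and $\|V\|_{L^\infty}$ can be made arbitrarily small. Both $u$ and $V$ are radial in $z$. If $\alpha\in\mathbb N$, then $u$ is smooth.
\end{thrm}

Thus the SUCP fails in the space-like sense, in the space-time sense, and along time-like segments. In particular, for \eqref{main} with bounded potentials there is no doubling inequality at points of $M$, and no frequency of Poon type can bound the order of vanishing there.

This is a different phenomenon from Bahouri's counterexample \cite{Bah} in the Heisenberg group, where already the weak, elliptic property fails. In Theorem \ref{T:main} weak unique continuation holds off $M$, and $|V|\le C\psi$, so that the elliptic operator $\Ba+V(\cdot,s)$ has the SUCP for each fixed $s$. For $\alpha=1$ and $m$ even, the theorem also gives a counterexample for the Heisenberg heat equation among cylindrically symmetric solutions, the class in which the elliptic results of \cite{GL} apply.

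The failure is not tied to the model operator. With $X_1,\dots,X_N$ as in \eqref{X} below, let
\begin{equation}\label{La}
\La=\sum_{i,j=1}^N X_i\big(a_{ij}(x,s)X_j\big),
\end{equation}
where $A=[a_{ij}]$ is real, symmetric, bounded, measurable and uniformly elliptic on $\R^{N+1}$.

\begin{thrm}\label{T:var}
Let $m,k\ge1$ and $\alpha>0$. Suppose that $|A-I|\le C\rho^{\delta_0}$ in $B_1\times\R$, and let $0<\delta<\delta_0$. There exist $T>0$, a real potential with $|V|\le C\psi\rho^{\delta-2}$ supported in $B_1\times[0,T]$, and a real bounded solution of $\p_su=\La u+Vu$ in $\R^N\times(0,T)$, which satisfies \eqref{flat} for some $\sigma>0$ and does not vanish identically in any cylinder $B_r\times(s_1,s_2)$.
\end{thrm}

The intrinsic Lipschitz condition of \cite{GV,BG} implies our hypothesis with $\delta_0=1$. Hence the parabolic analogue of \cite[Theorem 1.2]{BG} is false for \emph{every} operator in that class.

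The next two results show what survives. First, the form of the rate \eqref{flat} cannot be improved.

\begin{thrm}\label{T:rate}
There is $\sigma_*=\sigma_*(m,k,\alpha)$ with the following property. Let $u$ be a bounded solution of \eqref{main} in $B_1\times(-1,0]$, with $V\in L^\infty$. If $\int_{B_r}u(x,0)^2dx=O(\exp(-r^{-\sigma_*}))$ as $r\to0$, then $u(\cdot,0)\equiv0$ in $B_1$.
\end{thrm}

Second, in the range of \cite{BG}, the dependence of $V$ on time is essential.

\begin{thrm}\label{T:aut}
Let $m\ge3$ and $0<\alpha\le1$. Let $V=V(x)$ be real and bounded, and let $u$ be a finite energy solution of \eqref{main} in $\R^N\times(0,T)$. If $u(\cdot,s_0)$ vanishes to infinite order at the origin for one $s_0\in(0,T]$, then $u\equiv0$.
\end{thrm}

We do not determine the optimal exponent $\sigma$. Nor do we know whether Theorem \ref{T:aut} holds for local solutions.

Let us describe the mechanism behind Theorem \ref{T:main}. The operator $\psi^{-1}\Ba$ behaves like a Laplacian in polar coordinates, and this is what the elliptic proofs exploit. After division by $\psi$, however, equation \eqref{main} has the heat capacity $\psi^{-1}$, which is not radial. On solutions that oscillate rapidly in time, the angular derivative of $\psi$ breaks the borderline convexity of the weight $\log\rho$. This happens everywhere except on $M$ and on $\{t=0\}$, and there a small deformation of the weight has the same effect. We obtain a weight $\phi\asymp-\rho^{-\sigma}$ such that $e^\phi$ is touched from below, at every point, by a localized approximate solution. A random sum of these wave packets is an approximate solution $U$ whose size is close to $e^\phi$ on most of space-time. Finally, we remove the error by solving an equation with a large absorption term, placed only where $U$ is not small. This term becomes the potential, and no information on the geometry of the nodal set is needed.

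Several ingredients are classical. Gluing solutions of increasing frequency goes back to Pli\'s \cite{Pl}, and its relation to pseudoconvexity was developed in \cite{Al,AB}. The packets away from $M$ are H\"ormander's complex phase solutions \cite{Ho60,DSZ}. Real-valued examples obtained by summing packets and correcting the sum appear in \cite{LLZ} for the wave equation; see also \cite{O} for related real-valued constructions. Gaining coercivity from a dense set of obstacles recalls the perforated domains of \cite{LMNN}. The use of Hardy's inequality in the proof of Theorem \ref{T:aut} is taken from \cite{BG}.

The paper is organized as follows. Section \ref{S:pre} fixes the notation and states the known estimates that we use. The weight and the packets are constructed in Section \ref{S:packets}. Theorems \ref{T:main} and \ref{T:var} are proved in Section \ref{S:proofs}, and Theorems \ref{T:rate} and \ref{T:aut} in Section \ref{S:positive}.

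\section{Preliminary results}\label{S:pre}

Put $\beta=\alpha+1$ and $Q=m+\beta k>2$. We have $\Ba=\sum X_i^2$, where
\begin{equation}\label{X}
X_i=\p_{z_i}\quad(1\le i\le m),\qquad X_{m+j}=|z|^\alpha\p_{t_j}\quad(1\le j\le k),
\end{equation}
and we write $Xu=(X_1u,\dots,X_Nu)$. These vector fields are homogeneous of degree one for the dilations $\delta_h(z,t)=(hz,h^\beta t)$, whose Jacobian is $h^Q$. The gauge is
\[
\rho=\big(|z|^{2\beta}+\beta^2|t|^2\big)^{\frac1{2\beta}} .
\]
By \cite{G},
\begin{equation}\label{radial}
|X\rho|^2=\psi,\qquad \Ba\,\eta(\rho)=\psi\Big(\eta''(\rho)+\frac{Q-1}{\rho}\eta'(\rho)\Big).
\end{equation}

Let $S^{1,2}$ be the completion of $C_0^\infty(\R^N)$ in the norm $\|v\|_2+\|Xv\|_2$. The Sobolev inequality
\begin{equation}\label{sob}
\|v\|_{2Q/(Q-2)}\le C\|Xv\|_2
\end{equation}
holds in $S^{1,2}$, see \cite{FGW,Mo}. Solutions are understood in the weak sense. A solution in $\R^N\times(0,T)$ has \emph{finite energy} if it belongs to $C([0,T];L^2)\cap L^2(0,T;S^{1,2})$. For bounded $V$, such a solution is determined by its initial value.

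\begin{dfn}
A function $v\in L^2_{loc}(\R^N)$ vanishes to infinite order at the origin if $\int_{B_r}v^2=O(r^n)$ as $r\to0$, for every $n$.
\end{dfn}

\subsection{The local estimates}
Let $\mathcal Q_\ell=\{|x-x_0|<\ell\}\times(s_0-\ell^2,s_0]$, where $|\cdot|$ is the Euclidean norm, and set $d=(Q+2)/2$.

\begin{lemma}\label{L:moser}
Let $\rho(x_0)\le2$ and $0<\ell\le1$. Let $K\ge0$ be bounded, and let $w$ solve
\[
\p_sw-\La w+Kw=g+\sum X_iF_i\qquad\text{in }\mathcal Q_{3\ell}.
\]
With $E=\|g\|_{L^\infty(\mathcal Q_{3\ell})}+\|F\|_{L^\infty(\mathcal Q_{3\ell})}$, we have
\begin{align}
\iint_{\mathcal Q_{2\ell}}Kw^2&\le C\Big(\ell^{-2}\iint_{\mathcal Q_{3\ell}}w^2+E^2\Big),\label{cacc}\\
\sup_{\mathcal Q_\ell}|w|&\le C\ell^{-d}\big(\|w\|_{L^2(\mathcal Q_{2\ell})}+E\big).\label{moser}
\end{align}
The constant depends only on $m,k,\alpha$ and the ellipticity bounds of $A$. It does not depend on $K$.
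\end{lemma}

\begin{proof}
Euclidean cut-off functions satisfy $|X\eta|\le C|\nabla\eta|$ in the region considered. Testing with $\eta^2w$ gives \eqref{cacc}. For \eqref{moser}, test with $\eta^2\operatorname{sgn}(w)\big((|w|+E)^p-E^p\big)$, $p\ge1$, truncated in the usual way. The term containing $K$ is nonnegative and can be dropped, and $|g|,|F|\le|w|+E$. By \eqref{sob}, each step of Moser's iteration multiplies the exponent by $1+2/Q$. The iteration, as in \cite{AS}, gives $\sup_{\mathcal Q_\ell}(|w|+E)\le C\ell^{-d}\||w|+E\|_{L^2(\mathcal Q_{2\ell})}$.
\end{proof}

\subsection{The known unique continuation estimates}
Off $M$, equation \eqref{main} is locally uniformly parabolic with a smooth principal part. Applying the two-sphere one-cylinder inequality of \cite[Theorem 2]{EFV} along a finite chain of balls gives the following.

\begin{lemma}\label{L:EFV}
Let $\Omega\subset\R^N\setminus M$ be open and connected, and let $D_1,D_2\Subset\Omega$ be Euclidean balls. Let $u$ solve \eqref{main} in $\Omega\times(-T,0]$, with $|u|\le1$ and $|V|\le V_0$. Then
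\[
\|u(\cdot,0)\|_{L^2(D_1)}\le C\|u(\cdot,0)\|_{L^2(D_2)}^{\vartheta},
\]
where $C$ and $\vartheta\in(0,1)$ depend only on $\Omega,D_1,D_2,T,V_0$ and $\alpha$. In particular, if $u(\cdot,0)$ vanishes on an open subset of $\Omega$, it vanishes on $\Omega$.
\end{lemma}

The next estimate is a case of \cite[Theorem 1.1]{BGM}. It is used only for Theorem \ref{T:aut}.

\begin{thrm}\label{T:carl}
For $\gamma\ge(Q-1)/2$ and $v\in C_0^\infty(B_r\setminus\{0\})$,
\begin{equation}\label{carl}
\gamma^2\int\rho^{-2\gamma-3}v^2\psi+\int\rho^{-2\gamma-1}|Xv|^2\le Cr\int\rho^{-2\gamma}(\Ba v)^2\psi^{-1},
\end{equation}
with $C$ independent of $\gamma$, $r$ and $v$.
\end{thrm}

\section{The weight and the wave packets}\label{S:packets}

We use the coordinates $\xi=|z|^\beta$ and $y=\beta t=(y_1,y')$. On functions that are radial in $z$,
\begin{equation}\label{red}
\Ba=\frac1{W(\xi)}\big(\mathscr D+\Delta_{y'}\big),\qquad \mathscr D=\p_\xi^2+\frac{2b}{\xi}\p_\xi+\p_{y_1}^2,
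\end{equation}
where
\[
W(\xi)=\beta^{-2}\xi^{-2\alpha/\beta},\qquad b=\frac{m-1+\alpha}{2\beta}>0 .
\]
If $k=1$ the variable $y'$ is absent. Write $\xi=R\sin\theta$ and $|y|=R\cos\theta$, so that $R=\rho^\beta$. For small $\ve,\mu>0$ we define
\begin{equation}\label{weight}
f(\theta)=\sin\theta-\cos4\theta,\qquad \Phi=\log R+\ve f(\theta),\qquad \phi=-\frac1\mu e^{-\mu\Phi},\qquad \sigma=\beta\mu .
\end{equation}
Since $f$ is a polynomial in $\sin\theta$, the function $\phi$ is smooth off $M$. It is $C^1$ off the origin, and
\begin{equation}\label{homog}
\phi\circ\delta_h=h^{-\sigma}\phi,\qquad \phi\asymp-\rho^{-\sigma}.
\end{equation}

Let $\vf(\xi,y_1)$ be the restriction of $\phi$ to $y'=0$. It is given by \eqref{weight} in the polar coordinates $(\xi,y_1)=(R\sin\theta,R\cos\theta)$, $0\le\theta\le\pi$, and the same formula extends it analytically to $\xi<0$ near $(0,1)$. In the $(\xi,y_1)$ plane, $\nabla$ and $\Delta$ are Euclidean, $e_R,e_\theta$ is the polar frame, and $\perp$ is the rotation that takes $e_R$ to $e_\theta$.

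\begin{lemma}\label{L:weight}
There are $\ve,\mu_0>0$, depending only on $\alpha$, such that the following hold for $0<\mu\le\mu_0$.
\begin{itemize}
\item[(i)] $\p\phi/\p(|y|^2)\ge c>0$ on $\{1/2\le\rho\le2\}$.
\item[(ii)] $\p_\xi\vf>0$ and $\Delta\vf>0$ at the point $(0,1)$.
\item[(iii)] For each $\theta\in(0,\pi/2]$ there is $\omega\in[0,\pi/2)$ such that, at the point $(\sin\theta,\cos\theta)$, the vectors $p=\nabla\vf$ and $q=p\sin\omega+p^\perp\cos\omega$ satisfy
\begin{equation}\label{D}
D:=\nabla^2\vf(p,p)+\nabla^2\vf(q,q)-(p\cdot q)\,(q\cdot\nabla\log W)>0 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We have $f'=\cos\theta+4\sin4\theta$ and $f''=-\sin\theta+16\cos4\theta$. In particular $|f'|\le17|\cos\theta|$. If $\ve\le1/34$, then
\[
\p_{|y|}\Phi=\frac{\cos\theta-\ve f'\sin\theta}{R}\ge\frac{|y|}{2R^2},
\]
which gives (i). In the plane,
\[
\nabla\vf=e^{-\mu\Phi}\nabla\Phi,\qquad \nabla^2\vf=e^{-\mu\Phi}\big(\nabla^2\Phi-\mu\nabla\Phi\otimes\nabla\Phi\big).
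\]
On $R=1$ we have $|\nabla\Phi|^2\le2$ and $\Delta\Phi=\ve f''$. With $\mu_0=\ve/4$, it follows that $\Delta\vf>0$ on $R=1$ wherever $f''\ge1$. Since $f'(0)=1$ and $f''(0)=16$, we obtain (ii). We also obtain (iii) wherever $f''\ge1$, because $D=|p|^2\Delta\vf$ when $\omega=0$.

It remains to consider $J=\{\theta\in[0,\pi/2]:f''(\theta)\le1\}$. As $f''(\pi/2)=15$, this is a compact subset of $(0,\pi/2)$. The quantity $D$ extends continuously to $\ve=\mu=0$, where
\[
p=e_R,\qquad \nabla^2\vf=e_\theta\otimes e_\theta-e_R\otimes e_R,\qquad \nabla\log W=-\frac{2\alpha}\beta\,(e_R+\cot\theta\,e_\theta).
\]
For these values of the parameters,
\[
D=-2\sin^2\omega+\frac{2\alpha}{\beta}\sin\omega\,(\sin\omega+\cot\theta\cos\omega)
=\frac2\beta\sin\omega\,(\alpha\cot\theta\cos\omega-\sin\omega).
\]
The choice $\tan\omega=\frac\alpha2\cot\theta$ gives $D=\frac{\alpha^2}{2\beta}\cot^2\theta\cos^2\omega$, which is bounded below by a positive constant on $J$. Therefore \eqref{D} holds on $J$ if $\ve$ is small enough and $\mu\le\ve/4$.
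\end{proof}

The last computation is where the degeneracy of $\Ba$ is exploited. For the ordinary heat equation $W$ is constant, and one finds instead $D=-2\sin^2\omega\le0$.

From now on $\ve$ is fixed and $0<\mu\le\mu_0$. Constants $c$ and $C$ may depend on $\mu$.

\begin{prop}\label{P:packet}
Let $\rho(\hat x)=1$. There is a real number $\tau=\tau(\hat x)$, with either $\tau=0$ or $c\le|\tau|\le C$, for which the following holds. For every $\la\ge\la_0$ there is a complex-valued $v\in C_0^2(\{1/2<\rho<2\})$, radial in $z$ and smooth off $M$, such that for all $l,n\in\mathbb N$
\begin{gather}
|v|+\la^{-1}|\nabla v|\le Ce^{\la\phi},\qquad |\nabla^lv|\le C_l(\la/|z|)^le^{\la\phi},\label{p1}\\
|v(\hat x)|\ge c\la^{-b}e^{\la\phi(\hat x)},\label{p2}\\
|\Ba v-i\tau\la^2v|\le C_n\la^{-n}e^{\la\phi}.\label{p3}
\end{gather}
Here $\nabla=\nabla_x$, and $\la_0$ and the constants do not depend on $\hat x$.
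\end{prop}

\begin{proof}
After a rotation in $t$, the point $\hat x$ has $y'=0$ and $(\xi,y_1)=P_0=(\sin\theta_0,\cos\theta_0)$, with $0\le\theta_0\le\pi/2$. In the first two steps we construct a function $v_0$ of $P=(\xi,y_1)$, in a neighborhood of $P_0$ of fixed size, such that for $\xi\ge0$
\begin{equation}\label{planar}
\begin{gathered}
|\nabla_P^lv_0|\le C_l\la^le^{\la(\vf-c|P-P_0|^2)},\qquad |v_0(P_0)|\ge c\la^{-b}e^{\la\vf(P_0)},\\
|(\mathscr D-i\tau\la^2W)v_0|\le C_n\la^{-n}e^{\la\vf}.
\end{gathered}
\end{equation}

\smallskip
\emph{Step 1: $0\le\theta_0\le\theta_1$, with $\theta_1$ small.} We take $\tau=0$. Let $\Psi$ be the quadratic polynomial in $y_1+i\xi$ whose value at $P_0$ is $\vf(P_0)$, and whose real part has, at $P_0$, gradient $\nabla\vf$ and Hessian $\nabla^2\vf-\frac12(\Delta\vf)I$. By Lemma \ref{L:weight}(ii), there is a square centered at $(0,1)$, independent of $P_0$ for $\theta_1$ small, in which
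\[
\p_\xi\vf\ge c,\qquad \re\Psi\le\vf-c|P-P_0|^2 .
\]
Define
\[
v_0(\xi,y_1)=\int_{-1}^1e^{\la\Psi(y_1+ia\xi)}(1-a^2)^{b-1}\,da .
\]
This function is entire and even in $\xi$. Write $G=e^{\la\Psi}$. An integration by parts gives
\[
\p_\xi v_0=-\frac\xi{2b}\int_{-1}^1 G''(1-a^2)^b\,da,\qquad\text{whereas}\qquad \Delta v_0=\int_{-1}^1 G''(1-a^2)^b\,da .
\]
Hence $\mathscr Dv_0=0$. For $\xi\ge0$, $|a|\le1$ and $P_a=(a\xi,y_1)$,
\[
\re\Psi(P_a)\le\vf(P)-c|P-P_a|-c|P_a-P_0|^2\le\vf(P)-c'|P-P_0|^2 .
\]
This proves the upper bounds in \eqref{planar}.

For the lower bound, put $\xi_0=\sin\theta_0$, $\nu=\la\xi_0$ and $\zeta=(\p_\xi\vf+i\p_{y_1}\vf)(P_0)$. Then $c\le\re\zeta\le|\zeta|\le C$, and the substitution $a=1-h$ gives
\[
e^{-\la\vf(P_0)}v_0(P_0)=\int_0^2\exp\Big(-\nu\zeta h-\tfrac12\nu\xi_0\Psi''h^2\Big)\big(h(2-h)\big)^{b-1}dh .
\]
Without the term containing $\Psi''$, this integral equals $\mathcal J(\nu\zeta)$, where
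\[
\mathcal J(\zeta)=\int_0^2e^{-\zeta h}\big(h(2-h)\big)^{b-1}dh=c_b\,e^{-\zeta}\zeta^{\frac12-b}I_{b-\frac12}(\zeta).
\]
Since $b-\frac12>-1$, the zeros of the Bessel function $I_{b-1/2}$ lie on the imaginary axis \cite[\S15.25]{Wa}. Moreover $\mathcal J(0)>0$, and $\mathcal J(\zeta)\sim2^{b-1}\Gamma(b)\zeta^{-b}$ at infinity in closed subsectors of the right half-plane. Hence $|\mathcal J(\nu\zeta)|\ge c(1+\nu)^{-b}$. For small $\xi_0$, the term containing $\Psi''$ changes the integral by at most
\[
C\xi_0\int_0^2\nu h^2e^{-c\nu h}\big(h(2-h)\big)^{b-1}dh\le C\xi_0(1+\nu)^{-b}.
\]
Decreasing $\theta_1$, we obtain the lower bound in \eqref{planar}.

\smallskip
\emph{Step 2: $\theta_1\le\theta_0\le\pi/2$.} By compactness, this interval is a finite union of closed intervals on each of which \eqref{D} holds with one fixed $\omega$. We work on one of them. With $p,q,W$ evaluated at $P_0$, put
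\[
\tau=2\,p\cdot q/W,\qquad \zeta=p+iq .
\]
Then $\tau=0$ or $c\le|\tau|\le C$, and $\zeta\cdot\zeta=i\tau W(P_0)$.

Let $S_1=\nabla^2\vf(P_0)-\frac{D}{2|p|^2}I$. Since $|q|=|p|$, definition \eqref{D} gives
\begin{equation}\label{compat}
S_1(p,p)+S_1(q,q)=\tfrac\tau2\,q\cdot\nabla W .
\end{equation}
The vectors $p,q$ form a basis, so we can define a real matrix $S_2$ by
\[
S_2q=S_1p,\qquad S_2p=\tfrac\tau2\nabla W-S_1q .
\]
Identity \eqref{compat} says that $p\cdot S_2q=q\cdot S_2p$, that is, $S_2$ is symmetric. The complex symmetric matrix $S=S_1+iS_2$ satisfies $2S\zeta=i\tau\nabla W(P_0)$.

We now solve the eikonal equation
\[
\nabla\Psi\cdot\nabla\Psi=i\tau W,\qquad \nabla\Psi(P_0)=\zeta .
\]
On the line $\Gamma=P_0+\R p^\perp$ we prescribe
\[
\Psi=\vf(P_0)+\zeta\cdot(P-P_0)+\tfrac12S(P-P_0,P-P_0).
\]
This line is non-characteristic because $\zeta\cdot p\ne0$. The Cauchy--Kovalevskaya theorem gives an analytic solution. Its Hessian $S'$ at $P_0$ satisfies $S'\zeta=S\zeta$, by differentiation of the equation, and $S'(p^\perp,p^\perp)=S(p^\perp,p^\perp)$. Since $\zeta,p^\perp$ span $\mathbb C^2$, we have $S'=S$. As $D>0$, it follows that $\re\Psi\le\vf-c|P-P_0|^2$ near $P_0$.

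Let $\mathscr T=2\nabla\Psi\cdot\nabla+\mathscr D\Psi$. Solve
\[
\mathscr T\mathfrak a_0=0,\qquad \mathscr T\mathfrak a_{j+1}=-\mathscr D\mathfrak a_j,
\]
with $\mathfrak a_0=1$ and $\mathfrak a_{j+1}=0$ on $\Gamma$. These are linear equations along one holomorphic vector field transversal to $\Gamma$, so all the $\mathfrak a_j$ are holomorphic in one complex neighborhood of $P_0$. All data depend analytically on $\theta_0$, so the size of this neighborhood and the bounds on each $\mathfrak a_j$ are uniform in $\theta_0$. By Borel's summation there is a smooth $\mathfrak a\sim\sum\la^{-j}\mathfrak a_j$, the expansion being valid with all derivatives and uniformly in $\theta_0$. Since
\[
(\mathscr D-i\tau\la^2W)(e^{\la\Psi}\mathfrak a)=e^{\la\Psi}(\la\mathscr T\mathfrak a+\mathscr D\mathfrak a),
\]
the function $v_0=e^{\la\Psi}\mathfrak a$ satisfies \eqref{planar}.

\smallskip
\emph{Step 3: cutting off.} Put $v=\eta_1(P)\eta_2(y')v_0(P)$, where the cut-off functions have small fixed supports and equal $1$ near $P_0$ and near $y'=0$, respectively. In the case of Step 1 we take $\eta_1$ independent of $\xi$ near $\xi=0$. In the case of Step 2 we take it supported in $\xi>0$.

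By Lemma \ref{L:weight}(i), $\phi\ge\vf+c|y'|^2$ on the support of $v$. Thus all terms in which a derivative falls on a cut-off function are $O(e^{-c\la}e^{\la\phi})$. Now \eqref{p1}--\eqref{p3} follow from \eqref{red} and \eqref{planar}. Finally, near $M$ the function $v$ is a smooth function of $\xi^2=|z|^{2\beta}$ and $t$, hence of class $C^2$.
\end{proof}

\section{Proof of Theorems \ref{T:main} and \ref{T:var}}\label{S:proofs}

Set
\[
\Lambda=\rho^{-\sigma},\qquad \Lambda_j=2^{j\sigma},\qquad \Omega_j=\{2^{-j-1}<\rho\le2^{-j}\},
\]
and
\[
n_0=N(b+2)+1,\qquad n_1=Q+b+7 .
\]
For Theorem \ref{T:var} it matters that $n_0$ and $n_1$ do not depend on $\sigma$.

\subsection{The approximate solution}

\begin{prop}\label{P:U}
There is a real function $U\in C^1(\R^{N+1})$, radial in $z$, supported in $B_{1/2}\times\R$, of class $C^2$ for $x\ne0$ and smooth off $M$, such that for all $l,n\in\mathbb N$
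\begin{gather}
|U|+\rho|XU|\le C\Lambda^{n_0}e^\phi,\qquad |\nabla_{x,s}^lU|\le C_l|z|^{-C_l}e^\phi,\label{U1}\\
\rho^2|\p_sU-\Ba U|\le C_n\Lambda^{-n}e^\phi .\label{U2}
\end{gather}
Moreover, the set
\[
\mathscr E=\{|U|<\Lambda^{-n_1}e^\phi\}\cup\{|z|<\Lambda^{-n_1}\rho\}
\]
satisfies, for every $j\ge0$ and every interval $I$ of length $4^{-j}$,
\begin{equation}\label{U3}
|\mathscr E\cap(\Omega_j\times I)|\le C\Lambda_j^{-Q-6}\,2^{-j(Q+2)} .
\end{equation}
\end{prop}

\begin{proof}
Fix $j_0$ large. For $j\ge j_0$, choose a Euclidean $\Lambda_j^{-b-2}$-net of $\Omega_0$ with at most $C\Lambda_j^{N(b+2)}$ points, and dilate it by $\delta_{2^{-j}}$. We call the resulting points $x_\nu\in\Omega_j$ the centers of generation $j$.

Write $x_\nu=\delta_{h_\nu}\hat x_\nu$ with $\rho(\hat x_\nu)=1$, and let $\tau_\nu=\tau(\hat x_\nu)$. Choose $\la_\nu\in[h_\nu^{-\sigma},h_\nu^{-\sigma}+1]$ so that
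\[
\kappa_\nu:=\tau_\nu\la_\nu^2h_\nu^{-2}\in2\pi4^j\,\mathbb Z .
\]
This is possible, because either $\tau_\nu=0$ or $\kappa_\nu$ sweeps an interval of length at least $c\Lambda_j4^j$. Let $v_\nu$ be the function given by Proposition \ref{P:packet} for $\hat x_\nu$ and $\la_\nu$, and put
\[
u_\nu(x,s)=e^{i\kappa_\nu s}\,v_\nu(\delta_{1/h_\nu}x).
\]
By \eqref{homog}, $\exp\big(\la_\nu\phi(\delta_{1/h_\nu}x)\big)\asymp e^{\phi(x)}$ on the support of $u_\nu$. Only the generations $j-1$, $j$ and $j+1$ meet $\Omega_j$. Consequently, for any complex numbers $Y_\nu$ with $|Y_\nu|\le1$, the function
\[
U=\sum_\nu\re(Y_\nu u_\nu)
\]
satisfies \eqref{U1} and \eqref{U2}, by \eqref{p1} and \eqref{p3}. On $\Omega_j$ it is periodic in $s$ with period $4^{1-j}$.

Now take the $Y_\nu$ independent and uniformly distributed in the unit disc. Let $j\ge j_0$ and $(x,s)\in\Omega_j\times\R$. By the choice of the net, \eqref{p2} and the gradient bound in \eqref{p1}, there is $\nu$ with
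\[
|u_\nu(x,s)|\ge c\Lambda_j^{-b}e^{\phi(x)} .
\]
The random variable $\re(Y_\nu u_\nu(x,s))$ has a density bounded by $1/|u_\nu(x,s)|$. Conditioning on the other coefficients, we find
\[
\mathbb P\big(|U(x,s)|<\Lambda_j^{-n_1}e^{\phi(x)}\big)\le C\Lambda_j^{b-n_1}=C\Lambda_j^{-Q-7}.
\]
Let $E_j$ be the set of $(x,s)\in\Omega_j\times(0,1)$ at which $|U|<\Lambda_j^{-n_1}e^\phi$. By Fubini's theorem,
\[
\mathbb E\sum_{j\ge j_0}\Lambda_j^{Q+6}\,2^{jQ}|E_j|\le C\sum_j\Lambda_j^{-1}<\infty .
\]
Fix coefficients for which the sum is finite. Since $\Lambda\ge\Lambda_j$ on $\Omega_j$, periodicity gives \eqref{U3} for the first set in the definition of $\mathscr E$. The second set occupies a fraction at most $C\Lambda_j^{-n_1}$ of $\Omega_j$. The values $j<j_0$ affect only the constant.
\end{proof}

\subsection{The correction}
Let $\chi\in C^\infty(\R)$ satisfy $0\le\chi\le1$, $\chi=0$ on $[-\frac12,\frac12]$ and $\chi=1$ outside $(-1,1)$. For $x\ne0$ define
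\[
K=\rho^{-2}\Lambda^{Q+8}\,\chi\big(\Lambda^{n_1}e^{-\phi}U\big)\,\chi\big(\Lambda^{n_1}|z|/\rho\big).
\]
This function is smooth and nonnegative, and it equals $\rho^{-2}\Lambda^{Q+8}$ off $\mathscr E$. On its support,
\begin{equation}\label{suppK}
\rho\le\tfrac12,\qquad |U|\ge\tfrac12\Lambda^{-n_1}e^\phi,\qquad |z|\ge\tfrac12\Lambda^{-n_1}\rho .
\end{equation}
With $\La$ as in \eqref{La}, we have
\[
\p_sU-\La U=g+\sum X_iF_i,\qquad\text{where}\quad g=\p_sU-\Ba U,\quad F=(I-A)XU .
\]
Both $g$ and $F$ are bounded and supported in $B_{1/2}\times\R$.

\begin{prop}\label{P:w}
There is a real, bounded, finite energy solution of
\begin{equation}\label{eqw}
\p_sw-\La w+Kw=-g-\sum X_iF_i\quad\text{in }\R^N\times(0,1),\qquad w(\cdot,0)=0,
\end{equation}
with the following property. For every real $n$,
\begin{equation}\label{west}
\rho^2|g|+\rho|F|\le C\Lambda^{-n}e^\phi\qquad\Longrightarrow\qquad|w|\le C'\Lambda^{d-n}e^\phi\ \text{ in }B_1\times(0,1).
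\end{equation}
If $A=I$, then $w$ is radial in $z$.
\end{prop}

\begin{proof}
Solve \eqref{eqw} with $K$ replaced by $\min\{K,j\}$, and extend the solution $w_j$ and the right-hand side by zero to $s<0$. Since $K\ge0$, the energy inequality bounds $w_j$ in $L^\infty(0,1;L^2)\cap L^2(0,1;S^{1,2})$, uniformly in $j$. Then \eqref{moser} bounds $w_j$ uniformly in $B_2\times(0,1)$, and the maximum principle extends this bound to $\R^N\times(0,1)$. Let $w$ be a weak limit of a subsequence. It is bounded, and it solves the equation for $x\neq0$. If $A=I$, each $w_j$ is radial in $z$ by uniqueness, and so is $w$.

Assume the hypothesis in \eqref{west}. Fix $(x_0,s_0)$ with $s_0\le1$ and $h=\rho(x_0)$ small. Put $\la=h^{-\sigma}$ and $\ell=1/\la$. The function
\[
\tilde w(x,s)=w(\delta_hx,s_0+h^2s)
\]
solves an equation of the same form. The ellipticity bounds are unchanged, and $K,g,F$ are replaced by the rescalings of $h^2K$, $h^2g$, $hF$. Consider the cylinders $\mathcal Q_\ell\subset\mathcal Q_{2\ell}\subset\mathcal Q_{3\ell}$ at the point $(\delta_{1/h}x_0,0)$. By \eqref{homog}, the rescaled weight is $\la\phi$, and its oscillation on $\mathcal Q_{3\ell}$ is bounded. Thus the quantity $E$ of Lemma \ref{L:moser} satisfies
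\[
E\le C\la^{-n}e^{\phi(x_0)} .
\]

Let $S=\sup_{\mathcal Q_{3\ell}}|\tilde w|$, and let $\tilde{\mathscr E}$ be the rescaling of $\mathscr E$. Off $\tilde{\mathscr E}$ the rescaled absorption coefficient is at least $c\la^{Q+8}$. Therefore \eqref{cacc} gives
\[
\iint_{\mathcal Q_{2\ell}\setminus\tilde{\mathscr E}}\tilde w^2\le C\la^{-Q-8}(\la^2S^2+E^2).
\]
On the other hand, \eqref{U3} gives
\[
\iint_{\mathcal Q_{2\ell}\cap\tilde{\mathscr E}}\tilde w^2\le C\la^{-Q-6}S^2 .
\]
Since $(Q+6)/2=d+2$, inserting these bounds in \eqref{moser} yields
\begin{equation}\label{key}
\sup_{\mathcal Q_\ell}|\tilde w|\le C\la^{-2}S+C\la^{d-n}e^{\phi(x_0)} .
\end{equation}

For $\eta>0$ let $G_\eta=\Lambda^{d-n}e^\phi+\eta$. Let $\mathcal M_\eta$ be the supremum of $|w|/G_\eta$ over $B_1\times(0,1)$, which is finite. On the preimage of $\mathcal Q_{3\ell}$, the function $G_\eta$ is comparable to $G_\eta(x_0)$, uniformly in $\eta$. Hence \eqref{key} gives
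\[
|w|/G_\eta\le C\Lambda^{-2}\mathcal M_\eta+C\le\tfrac12\mathcal M_\eta+C
\]
in $B_r\times(0,1)$, where $r$ and $C$ depend on $n$ but not on $\eta$. In $(B_1\setminus B_r)\times(0,1)$ we have $|w|/G_\eta\le C$, because $w$ is bounded. It follows that $\mathcal M_\eta\le C'$. Letting $\eta\to0$ proves \eqref{west}.

By \eqref{U1} and \eqref{U2}, the hypothesis in \eqref{west} always holds with $n=-n_0$. In particular $Kw$ is bounded. Since $Q>2$, functions vanishing near the origin are dense in $S^{1,2}$. Therefore \eqref{eqw} holds across $x=0$, and $w\in C([0,1];L^2)$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{T:var}]
Choose $\mu\le\mu_0$ so small that
\begin{equation}\label{sigma}
\sigma\big(n_0+d+Q+8+(1+2\alpha)n_1\big)\le\delta_0-\delta .
\end{equation}
By \eqref{U1} and \eqref{U2}, we have $\rho^2|g|+\rho|F|\le C\rho^{\delta_0}\Lambda^{n_0}e^\phi$. Proposition \ref{P:w}, with $n=\delta_0/\sigma-n_0$, gives
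\begin{equation}\label{wvar}
|w|\le C\rho^{\delta_0}\Lambda^{n_0+d}e^\phi\qquad\text{in }B_1\times(0,1).
\end{equation}
We claim that, for some $T>0$,
\begin{equation}\label{small}
|w|\le\tfrac14\Lambda^{-n_1}e^\phi\qquad\text{on }\supp K\cap\{0\le s\le T\}.
\end{equation}
For $\rho\le r$, with $r$ small, this follows from \eqref{sigma} and \eqref{wvar}. By \eqref{suppK}, the remaining part of $\supp K$ lies over a compact subset of $\R^N\setminus M$. There the equation is uniformly parabolic with bounded data, so $w$, extended by zero to $s<0$, is continuous by the De Giorgi--Nash--Moser theorem. Hence $w\to0$ uniformly on that set as $s\to0$, and the claim follows.

Let $u=U+w$. Then $\p_su-\La u=-Kw$. By \eqref{suppK} and \eqref{small},
\begin{equation}\label{ulow}
|u|\ge\tfrac14\Lambda^{-n_1}e^\phi\qquad\text{on }\supp K\cap\{0\le s\le T\}.
\end{equation}
We can therefore define, for $0\le s\le T$,
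\begin{equation}\label{V}
V=-Kw/u\ \text{ on }\supp K,\qquad V=0\ \text{ elsewhere},
\end{equation}
and we obtain $\p_su=\La u+Vu$.

On $\supp K$ we have $\psi\ge c\Lambda^{-2\alpha n_1}$. Thus \eqref{sigma}, \eqref{wvar} and \eqref{ulow} give $|V|\le C\psi\rho^{\delta-2}$. Estimate \eqref{flat} follows from \eqref{homog}, \eqref{U1}, \eqref{wvar} and the boundedness of $w$. Finally, by \eqref{U3}, for large $j$ the complement of $\mathscr E$ meets $\Omega_j\times(s_1,s_2)$ in a set of positive measure. On this set $u\ne0$, by \eqref{ulow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We apply the preceding construction with $A=I$ and, say, $\delta_0=2$, $\delta=1$. Now $F=0$, so \eqref{U2} and \eqref{west} give
\begin{equation}\label{wflat}
|w|\le C_n\rho^ne^\phi\qquad\text{in }B_1\times(0,1),\text{ for every }n .
\end{equation}

We first show that the potential \eqref{V} is smooth. The function $u$ solves
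\begin{equation}\label{equ}
\p_su-\Ba u=K(U-u).
\end{equation}
Hence $u$ is smooth off $M$ for $0<s<T$, and $V$ is smooth for $x\ne0$.

Let $(x_0,s_0)\in\supp K$, with $s_0\ge T/4$ and $h=\rho(x_0)$ small. By \eqref{suppK}, $|z_0|\ge h^C$. In a cylinder around $(x_0,s_0)$ whose radius is a sufficiently large fixed power of $h$, the following hold:
\begin{itemize}
\item the oscillation of $\phi$ is bounded;
\item $\Ba$ becomes uniformly elliptic, with uniformly smooth coefficients, after a linear change of scale by factors between $h^C$ and $h^{-C}$;
\item the derivatives of order $l$ of $K$ and of $e^{-\phi(x_0)}U$ are $O(h^{-C_l})$, by \eqref{U1}.
\end{itemize}
Interior parabolic estimates, applied repeatedly to \eqref{equ}, give $|\nabla^l_{x,s}u|\le C_lh^{-C_l}e^{\phi(x_0)}$ in the cylinder of half the radius. The same bounds then hold for $w=u-U$. Interpolating between them and \eqref{wflat}, we find
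\[
|\nabla_{x,s}^lw(x_0,s_0)|\le C_{l,n}h^ne^{\phi(x_0)}\qquad\text{for all }l,n .
\]
Together with \eqref{ulow}, this shows that every derivative of $V$ is $O(\rho^n)$ for every $n$. Thus $V\in C^\infty(\R^N\times(T/4,T))$. It has compact support in $x$, and by \eqref{suppK} it vanishes to infinite order on $M$.

Next, suppose that $u(\cdot,s_0)$ vanishes on an open set for some $s_0\in(T/4,T)$. By Lemma \ref{L:EFV}, it vanishes on a component of $\R^N\setminus M$. Being radial in $z$, it then vanishes on $\R^N$. By uniqueness for the Cauchy problem, $u\equiv0$ for $s_0\le s<T$. This contradicts the last assertion of Theorem \ref{T:var}.

To finish, take $h$ small and replace $u$ and $V$ by
\[
u\big(\delta_hx,\tfrac T2+h^2s\big)\qquad\text{and}\qquad h^2\,V\big(\delta_hx,\tfrac T2+h^2s\big),
\]
multiplying the latter by a cut-off function in $s$ which equals $1$ near $[0,1]$. The new potential tends to zero uniformly as $h\to0$. If $\alpha\in\mathbb N$, then $\Ba$ is a sum of squares of polynomial vector fields satisfying the bracket condition, and $u$ is smooth by H\"ormander's theorem \cite{Ho67}.
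\end{proof}

\section{Proof of Theorems \ref{T:rate} and \ref{T:aut}}\label{S:positive}

\begin{proof}[Proof of Theorem \ref{T:rate}]
We may assume $|u|\le1$. Let $\Omega$ be a component of $B_1\setminus M$, and fix a Euclidean ball $D\Subset\Omega$. Then also $\delta_{1/2}D\Subset\Omega$. Put
\[
u_j(x,s)=u(\delta_{2^{-j}}x,4^{-j}s),\qquad \epsilon_j=\|u_j(\cdot,0)\|_{L^2(D)} .
\]
For $j\ge j_0$, the function $u_j$ solves \eqref{main} with a potential bounded by $1$. Lemma \ref{L:EFV}, with a ball $D_2\subset\delta_{1/2}D$, gives $\epsilon_j\le C\epsilon_{j+1}^\vartheta$, where $\vartheta$ depends only on $m,k,\alpha$. By iteration,
\[
\epsilon_{j_0}\le C^{\frac1{1-\vartheta}}\,\epsilon_j^{\,\vartheta^{j-j_0}} .
\]
Choose $\sigma_*$ with $2^{\sigma_*}\vartheta>1$. By hypothesis, $\epsilon_j^2\le C2^{jQ}\exp(-2^{j\sigma_*})$. Letting $j\to\infty$, we obtain $\epsilon_{j_0}=0$. Lemma \ref{L:EFV} then gives $u(\cdot,0)=0$ in $\Omega$.
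\end{proof}

\begin{proof}[Proof of Theorem \ref{T:aut}]
Let $H=-\Ba-V$ be the self-adjoint operator in $L^2(\R^N)$ with form domain $S^{1,2}$, so that $u(\cdot,s)=e^{-sH}u_0$. Let $\mathcal S$ be the Fr\'echet space $\bigcap_nD(H^n)$. By \eqref{sob} the semigroup is ultracontractive \cite[Section 2.4]{Da}. Hence $\|g\|_\infty$ and $\|Xg\|_2$ are continuous seminorms on $\mathcal S$. Let $\mathcal F$ be the subspace of those $g\in\mathcal S$ which vanish to infinite order at the origin. The main point is that $\mathcal F$ is closed.

Let $\eta=\eta(\rho)$ be a standard cut-off function, supported in $B_r$ and equal to $1$ on $B_{r/2}$, with $r\le1$. For $g\in\mathcal S$, integration by parts and \eqref{radial} give
\begin{gather*}
\|\eta Hg\|_2^2=\langle g,H(\eta^2Hg)\rangle\le C_g\,r^{-2}\|g\|_{L^2(B_r)},\\
\|\eta Xg\|_2^2\le C_g\,r^{-2}\|g\|_{L^2(B_r)} .
\end{gather*}
Thus, if $g\in\mathcal F$, then $Hg\in\mathcal F$ and $Xg$ vanishes to infinite order.

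Put $I_\gamma(v)=\int\rho^{-2\gamma}\psi^{-1}|v|^2$. Since $\alpha\le1$, we have $\psi^{-1}\le\rho^2/|z|^2$. As in \cite{BG}, we apply Hardy's inequality in $z\in\R^m$ to $\rho^{-\gamma-1/2}v$ and use $|\nabla_z\rho|^2\le\psi$. This shows that $I_{\gamma+3/2}(v)$ is bounded by a constant times the left-hand side of \eqref{carl}. In particular $I_\gamma(\eta g)<\infty$ for all $g\in\mathcal F$ and all $\gamma$, and for $\gamma\ge\gamma_0:=(Q-1)/2$,
\[
I_{\gamma+3/2}(v)\le Cr\,I_\gamma(\Ba v).
\]
This inequality applies to $v=\eta g$ with $g\in\mathcal F$. Indeed, one first cuts off near the origin, then mollifies in $t$, and then in $z$. The last step is legitimate because $|z|^{-2\alpha}$ is an $A_2$ weight in $\R^m$.

By \eqref{radial}, the commutator $[\Ba,\eta]g$ is bounded by $C_r\psi^{1/2}(|g|+|Xg|)$ and is supported in $B_r\setminus B_{r/2}$. We conclude that, for $g\in\mathcal F$ and $\gamma\ge\gamma_0$,
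\begin{equation}\label{iter}
I_{\gamma+3/2}(\eta g)\le Cr\big(I_\gamma(\eta Hg)+I_\gamma(\eta g)\big)+C_r(2/r)^{2\gamma}\big(\|g\|_2^2+\|Hg\|_2^2\big).
\end{equation}
Since $2\alpha<m$, we also have $I_{\gamma_0}(\eta g)\le C\|g\|_\infty^2$. Induction in \eqref{iter} now gives, for every $\gamma$,
\begin{equation}\label{closed}
I_\gamma(\eta g)\le C_{\gamma,r}\sum_{n\le n(\gamma)}\|H^ng\|_2^2,\qquad g\in\mathcal F .
\end{equation}
By Fatou's lemma, $\mathcal F$ is closed in $\mathcal S$.

The map $\zeta\mapsto e^{-\zeta H}u_0$ is holomorphic from $\{\re\zeta>0\}$ to $\mathcal S$. All its derivatives at $s_0$ lie in $\mathcal F$, so all its values do. By Fourier inversion, for every real $\Theta\in C_0^\infty(\R)$,
\[
g:=\Theta(H)e^{-s_0H}u_0\in\mathcal F .
\]
There is $L\ge1$ such that $\|H^ng\|_2\le L^n\|g\|_2$ for all $n$. By \eqref{closed}, the numbers
\[
\mathcal M_\gamma=\sup_{n\ge0}L^{-2n}I_\gamma(\eta H^ng)
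\]
are finite. Applying \eqref{iter} to each $H^ng$, we obtain
\[
\mathcal M_\gamma\le\mathcal M_{\gamma+3/2}\le Cr(L^2+1)\mathcal M_\gamma+C'(2/r)^{2\gamma},
\]
with $C'$ independent of $\gamma$. Fix $r$ with $Cr(L^2+1)\le1/2$ and let $\gamma\to\infty$. It follows that $g=0$ in $B_{r/2}$.

Now $e^{-sH}g$ is a bounded solution of \eqref{main} for $-1<s\le0$, and $\R^N\setminus M$ is connected. Lemma \ref{L:EFV} gives $g\equiv0$. Since $\Theta$ is arbitrary, $e^{-s_0H}u_0=0$, and therefore $u_0=0$.
\end{proof}

\end{document}
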